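\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Eu}{\mathsf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Finiteness of $\lambda$-symmetries and null forms, and their
interplay with Lie symmetries, in $n^{th}$-order ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\lambda$-symmetries and the Prelle--Singer null forms of an
$n^{th}$-order ordinary differential equation (ODE) solve nonlinear
determining equations. We consider, for any analytic ODE, the solutions that are
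polynomials of bounded degree in $x^{(n-1)}$ over a prescribed denominator,
with arbitrary analytic coefficients. We prove that they are all of the form
$g_i+D[F]/F$, where $g_1,\dots,g_r$ is a finite list of cofactors and $F$ is
independent of $x^{(n-1)}$ and satisfies a linear equation. We give the sharp
bound for the dimension of the resulting linear spaces. For $n\ge4$ we show that
a connected family of telescopic vector fields with more than $n$ parameters
consists of contact symmetries, and that this threshold is sharp. For linear
ODEs, every $\lambda$-symmetry polynomial in $x^{(n-1)}$ comes from a symmetry
of order at most $n-2$.

\medskip\noindent
\textbf{Keywords:} null forms, $\lambda$-symmetries, telescopic vector fields,
contact symmetries, cofactors.
\end{abstract}

\section{Introduction}

Mohanasubha, Chandrasekar, Senthilvelan and Lakshmanan linked the extended
Prelle--Singer procedure \cite{CSL} with other integration methods, first in
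orders two and three \cite{M14,M15} and then in every order \cite{M16}. Two
substitutions carry these links. The relation $\lambda=D[Q]/Q$ turns a symmetry
characteristic into a $\lambda$-symmetry, and $S_{n-1}=-D[V]/V$ linearizes the
equations for the null forms. Duarte and da Mota \cite{DM} recently described
all solutions of both determining equations. They form projective spaces over
the field of first integrals, and therefore depend on arbitrary functions.

These descriptions use functions $Q$ and $V$ of all the variables
$t,x,\dots,x^{(n-1)}$, and finding them in general amounts to solving the ODE.
In practice one restricts the dependence on the highest derivative. For
$n\geq3$, the $\lambda$-symmetries of Muriel and Romero \cite{MR01} and the
telescopic vector fields of Pucci and Saccomandi \cite{PS,MR12} are of this
restricted kind. The earlier links do not say how many such quantities there
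are, whether their determining equation can be linearized at lower order, or
when a $\lambda$-symmetry comes from a Lie symmetry.

In this paper we answer these questions as follows.
\begin{enumerate}
\item[(i)] The restricted $\lambda$-symmetries and null forms fall into
\emph{finitely many} classes. Inside a class the determining equation becomes
linear in a function of order at most $n-2$ (Theorem~\ref{main}).
\item[(ii)] The dimension of a class has an explicit sharp bound
(Theorem~\ref{bound}). For a linear ODE the link from symmetries to
$\lambda$-symmetries can be reversed (Corollary~\ref{linear}).
\item[(iii)] For any ODE of order $n\ge4$, a class of telescopic vector fields
with more than $n$ parameters consists of contact symmetries. The number $n$
cannot be lowered (Theorem~\ref{gap}). In particular, Lie's bound $n+4$
extends from contact symmetries to each class of telescopic vector fields.
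\end{enumerate}

Several related facts are known. Symmetries of order less than $n-1$, which
solve a linear system, form a finite-dimensional space \cite{BA}. A
$\lambda$-symmetry can be read as a nonlocal symmetry with factor
$\exp\int\lambda\,dt$ \cite{O93,CF}, or in terms of gauge transformations
\cite{CGM}. Kruglikov \cite{K} proved finite-dimensionality results for rational
integrals of geodesic flows and for relative Killing tensors, which also
involve an unknown cofactor. The model for (i) is the classical description of
the rational solutions of a Riccati equation in one variable as a finite union
of projective spaces \cite[\S4.1]{vdPS}. In our setting no rationality in
$t,x,\dots,x^{(n-2)}$ is assumed, and there are no singular points from which to
read off the cofactors. To our knowledge (i)--(iii) are new.

The paper is arranged as follows. Section~2 contains the definitions, the
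theorems and their proofs. Section~3 applies them to the second-, fourth- and
$n^{th}$-order examples of \cite{M16}. Section~4 summarizes the results and
their limits.

\section{Interconnections}

Consider the ODE
\begin{equation}\label{ode}
x_n=\phi(t,x,x_1,\dots,x_{n-1}),\qquad x_j=\frac{d^jx}{dt^j},\quad n\ge2 .
\end{equation}
Unless stated otherwise, functions are complex analytic germs at a fixed point
$p$. Real analytic equations are included by complexification. A function has
\emph{order at most} $\ell$ if it depends only on $t,x,\dots,x_\ell$. We write
$\partial_j=\partial/\partial x_j$, $\phi_j=\partial_j\phi$ and
\[
D=\partial_t+\sum_{j=0}^{n-2}x_{j+1}\partial_j+\phi\,\partial_{n-1},
\qquad L=D^n-\sum_{j=0}^{n-1}\phi_jD^j .
\]
Symmetry characteristics solve $L[Q]=0$, and those of order at most one are the
contact symmetries. Adjoint-symmetries solve $L^*[R]=0$. For an operator $P$
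in $D$, we denote by $P(D+g)$ the result of replacing $D$ by $D+g$.

\subsection{$\lambda$-symmetries and the extended Prelle--Singer method}

\begin{definition}
A function $\lambda$ is a $\lambda$-symmetry of \eqref{ode}, for the vector
field $\partial_x$, if $L(D+\lambda)[1]=0$. For $n\ge3$ it is
\emph{telescopic} if $\lambda=a+bx_2$ with $a,b$ of order at most one.
\end{definition}

A telescopic vector field
$\xi\partial_t+\eta\partial_x+\zeta\partial_{x_1}+\cdots$ with
$\eta-\xi x_1\ne0$ corresponds to $\lambda=(\zeta-\xi x_2)/(\eta-\xi x_1)$
\cite{MR12}. Normalizing $\eta-\xi x_1=1$ shows that such fields, up to a
factor, correspond bijectively to telescopic $\lambda$-symmetries.

\begin{definition}
The null forms $S_1,\dots,S_{n-1}$ are solutions of
\begin{equation}\label{null}
D[S_i]=-\phi_{i-1}+S_i(\phi_{n-1}+S_{n-1})-S_{i-1},
\qquad 1\le i\le n-1,\quad S_0=0 .
\end{equation}
\end{definition}

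Null forms that come from a first integral satisfy further compatibility
conditions \cite{CSL,DM}. Theorem~\ref{main} and the upper bounds below hold for
all solutions of \eqref{null}, so they cover these as well.

\subsubsection{Transformations}

The system \eqref{null} says that
$L=(D-S_{n-1}-\phi_{n-1})\circ(D^{n-1}+\sum_iS_iD^{i-1})$. Taking adjoints gives
the scalar form of \cite{DM}: the function $S_{n-1}$ determines the other $S_i$
by differentiation, and is subject only to
\[
\widetilde L(D-S_{n-1})[1]=0,\qquad \widetilde L=(-1)^nL^*(D-\phi_{n-1}).
\]
Thus $\lambda$-symmetries ($P=L$) and null forms ($P=\widetilde L$,
$\lambda=-S_{n-1}$) are both governed by an equation
\begin{equation}\label{ric}
P(D+\lambda)[1]=q_n+\sum_{j<n}p_jq_j=0,\qquad q_j=(D+\lambda)^j[1],
\end{equation}
where $P=D^n+\sum_{j<n}p_jD^j$ has analytic coefficients. From now on $P$ is any
such operator. For a function $g$, which we call a \emph{cofactor}, and for
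$0\le\ell\le n-2$, put
\[
W_\ell(g)=\{F\text{ of order at most }\ell:\ P(D+g)[F]=0\}.
\]
If $F(p)\neq0$ and $F$ has order at most $\ell$, then $g+D[F]/F$ solves
\eqref{ric} exactly when $F\in W_\ell(g)$.

Let $\cD=\partial_t+\sum_{j\ge0}x_{j+1}\partial_j$ be the free total
derivative, and let $\Eu(\lambda)=\sum_j(-\cD)^j\partial_j\lambda$ be the Euler
expression of $\lambda$. We use the standard fact that, locally,
$\Eu(\lambda)=0$ if and only if $\lambda=\cD f$ \cite[Theorem~4.7]{O93}. If
$\lambda$ has order at most $k\geq1$, then $f$ has order at most $k-1$. For $f$
of order at most $n-2$ we have $\cD f=D[f]$.

\subsubsection{Weights}

Translating $t$, and subtracting from $x$ the solution through $p$, we may
assume $p=0$ and $\phi(t,0)=0$. Give $t$ the weight $1$ and $x_j$ the weight
$n-j$. Write $D=D_0+\phi\,\partial_{n-1}$. Then $D_0$, the total derivative of
$x_n=0$, lowers weight by exactly one, while $\phi\,\partial_{n-1}$ does not
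lower weight. Define
\begin{equation}\label{N}
N(n,\ell)=\sum_{r\ge0}\max\{0,\;n-r(n-1-\ell)\}\binom{\ell+r}{r}.
\end{equation}
For example, $N(n,0)=n+1$, $N(3,1)=10$, and $N(n,1)=n+4$ for $n\ge4$.

\begin{lemma}\label{flat}
{\rm(a)} The polynomials $\beta(t,x,\dots,x_{n-1})$ of degree at most $d$ in
$x_{n-1}$ with $D_0^{n-1}\beta=0$ form a finite-dimensional space.

{\rm(b)} For $0\le\ell\le n-2$, the polynomials of order at most $\ell$ with
$D_0^n\beta=0$ form a space of dimension $N(n,\ell)$. It is graded by the degree
in $x,\dots,x_\ell$, and the $r^{th}$ term of \eqref{N} is the dimension in
degree $r$.
\end{lemma}

\begin{proof}
For a polynomial $X(s)$ of degree less than $n$, put
$\beta(t;X)=\beta(t,X(t),X'(t),\dots)$. In these variables $D_0=\partial_t$, and
$\partial_j$ is the derivative in the direction $(s-t)^j/j!$. The polynomials
$\epsilon(u)=(s-u)^{n-1}$ span the space of all $X$.

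(a) The function $\beta(u;\cdot)$ is annihilated by
$\partial_{\epsilon(u)}^{\,d+1}$, and $\beta$ has degree at most $n-2$ in $t$.
By Lagrange interpolation in $t$, it is annihilated by
$\prod_{j=1}^{n-1}\partial_{\epsilon(u_j)}^{\,d+1}$ for all distinct $u_j$.
The symbols of these operators have no common zero except the origin, because a
nonzero linear form vanishes at only finitely many $\epsilon(u)$. By the
Nullstellensatz, all $X$-derivatives of $\beta$ of some fixed order vanish.

(b) Polarize the part of degree $r$ in $X$ and evaluate it at
$\epsilon(u_1),\dots,\epsilon(u_r)$. This identifies the solutions of
$D_0^n\beta=0$ of degree $r$ with the polynomials in $t,u_1,\dots,u_r$ that are
symmetric in the $u_i$ and have degree less than $n$ in each variable. Having
order at most $\ell$ means being divisible by $\prod_i(t-u_i)^{n-1-\ell}$. The
quotient is any polynomial symmetric in the $u_i$, of degree at most $\ell$ in
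each $u_i$ and less than $n-r(n-1-\ell)$ in $t$. Counting gives \eqref{N}.
\end{proof}

\subsection{Finiteness of the cofactors}

\begin{definition}
Fix an integer $d\ge0$ and a function $B$ with $B(p)\ne0$. We call $\lambda$
\emph{admissible} if
\[
\lambda=\frac AB,\qquad A=\sum_{i=0}^da_i\,x_{n-1}^{\,i},
\]
where the $a_i$ are arbitrary functions of order at most $n-2$.
\end{definition}

With $B=1$ and $d=1$ this includes all functions of order at most $n-2$ and,
for $n\ge3$, all telescopic ones.

\begin{theorem}\label{main}
The Euler expression $\Eu(\lambda)$ takes only finitely many values on the
admissible solutions of \eqref{ric}. Consequently there are admissible
solutions $g_1,\dots,g_r$, $r\geq 0$, such that every admissible solution is
\begin{equation}\label{decomp}
\lambda=g_i+\frac{D[F]}{F},\qquad F\in W_{n-2}(g_i),\quad F(p)\ne0,
\end{equation}
for exactly one $i$, with $F$ unique up to a constant factor. This applies both
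to the $\lambda$-symmetries and to the null forms $-S_{n-1}$ of \eqref{ode}.
\end{theorem}

\begin{proof}
We prove the first assertion for formal power series solutions, which include
the analytic ones. Normalize $B(0)=1$. Put $\cO=\C[[t,x,\dots,x_{n-1}]]$ and
$\cO_0=\C[[t,x,\dots,x_{n-2}]]$.

\medskip\noindent
\emph{Step 1. The solutions form an algebraic set.}
Let $A_w$ and $\lambda_w$ be the components of weight $w$. The polynomial $q_j$
is a sum of products $\prod_\nu D^{i_\nu}[\lambda]$ with
$\sum_\nu(i_\nu+1)=j$. The components $\lambda_{w_\nu}$ of the factors can
contribute to weight $w-n+1$ in \eqref{ric} only if
\[
\sum_\nu(w_\nu+1)\le w+1-(n-j).
\]
So that component of \eqref{ric} reads
\[
D_0^{n-1}A_w+\big(\text{a polynomial in the coefficients of the }A_{w'},\ w'<w\big)=0 .
\]
By Lemma~\ref{flat}(a), for large $w$ this determines $A_w$ as a polynomial in
the lower coefficients. Hence the admissible formal solutions are the points of
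an algebraic set $Z\subset\C^T$, for some finite $T$, and every Taylor
coefficient of $A$ is a polynomial function on $Z$.

The set $Z$ has finitely many irreducible components, and any two points of a
component lie on an irreducible curve. It therefore suffices to show that
$\Eu(\lambda)$ is constant on each irreducible curve $\Gamma\subset Z$. Let
$\mathbb A=\C[\Gamma]$. We regard $\lambda$ as one solution whose Taylor
coefficients lie in $\mathbb A$.

\medskip\noindent
\emph{Step 2. The dependence on $\Gamma$ is rational:
$a_i\in\Frac(\mathbb A\otimes\cO_0)$.}
By a formal point we mean an $(n+1)$-tuple $z$ of series in $\C[[\sigma]]$
without constant terms, where $\sigma$ is a finite set of variables. Call $z$
\emph{good} if all partial derivatives of $\lambda$, or equivalently of $A$,
evaluated at $z$ lie in the subfield $\Frac(\mathbb A\otimes\C[[\sigma]])$ of
$\Frac\mathbb A[[\sigma]]$. The origin is good. We claim that goodness is
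preserved by the flows of $\partial_{n-1}$ and of $D$, the time being a new
variable.

For $\partial_{n-1}$ this holds because $A$ is a polynomial in $x_{n-1}$. Let
$\Psi_\tau(y)$ be the formal flow of $D$, and put
$u=\exp\int_0^\tau\lambda(\Psi_sy)\,ds$. Then
$\partial_\tau^ju=u\cdot(q_j\circ\Psi_\tau)$. By \eqref{ric}, $u$ solves the
linear equation $\partial_\tau^nu+\sum_j(p_j\circ\Psi_\tau)\partial_\tau^ju=0$
with initial values $q_j(y)$. Thus
\[
\lambda(\Psi_\tau y)=\frac{\partial_\tau u}{u},\qquad
u=\sum_{j<n}q_j(y)\,Y_j(\tau,y),
\]
where the fundamental solutions $Y_j\in\C[[\tau,y]]$ do not involve $\lambda$.
The Jacobian matrix of $\Psi_\tau$ is invertible over $\C[[\tau,y]]$. So every
partial derivative of $\lambda$ at $\Psi_\tau y$ is a polynomial in $1/u$, the
derivatives of $\lambda$ at $y$, and elements of $\C[[\tau,y]]$. Substituting
$y=z$ proves the claim.

We now use the bracket argument of Chow and Rashevskii. Among the points
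obtained from the origin by composing these two flows, choose $z$ whose
Jacobian matrix has maximal rank over $\Frac\C[[\sigma]]$. Append one more flow,
of $X\in\{\partial_{n-1},D\}$, and set its time to zero in the Jacobian matrix.
Maximality shows that $X(z)$ lies in the column span of the Jacobian matrix of
$z$. So there is a derivation $\widetilde X$ of $\Frac\C[[\sigma]]$ with
$\widetilde X(f\circ z)=(Xf)\circ z$ for all $f\in\cO$.

Vector fields with such a lift are closed under brackets and $\cO$-linear
combinations. The field $\operatorname{ad}_D^j\partial_{n-1}$ equals
$\pm\partial_{n-1-j}$ plus a combination of the $\partial_i$ with $i>n-1-j$.
Hence all partial derivatives lift. The kernel of $f\mapsto f\circ z$ is then a
proper ideal of $\cO$ stable under all partial derivatives, so it is zero.

Let $a$ be one of the $a_i$. It is a polynomial in $x_{n-1}$ and the
$x_{n-1}$-derivatives of $A$. Since $z$ is good, there is a relation
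\[
\sum_j\omega_j\big(b_j\cdot(a\circ z)-c_j\big)=0,
\]
with finitely many $\C$-linearly independent $\omega_j\in\mathbb A$ and with
$b_j,c_j\in\C[[\sigma]]$ not all zero. Apply all linear functionals
$\mathbb A\to\C$ to the coefficients. We obtain a homogeneous linear system for
the $b_j,c_j$ whose coefficients lie in $\cO_0$, embedded in $\C[[\sigma]]$ by
$z$. It has a nonzero solution, so it has one in $\cO_0$. For that solution,
$(\sum\omega_jb_j)\,a=\sum\omega_jc_j$. The first factor is nonzero, since
otherwise all $b_j$ and $c_j$ would vanish. This completes Step~2.

\medskip\noindent
\emph{Step 3. The Euler expression has no poles on the curve.}
Let $\overline\Gamma$ be the smooth projective model of $\Gamma$. Let $K$ be an
algebraic closure of $\Frac\cO$, and let $K_0\subset K$ be the algebraic closure
of $\Frac\cO_0$. The partial derivatives extend uniquely to $K$, and then to
$K(\overline\Gamma)$ by acting trivially on $\C(\Gamma)$. They preserve the
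local ring of every $K$-point of $\overline\Gamma$. By Step~2,
$\lambda\in K(\overline\Gamma)$, and all its poles are $K_0$-points.

Consider a pole of order $e\ge1$. It has a local parameter $\zeta=\xi-\xi_0$
with $\xi\in\C(\Gamma)$ and $\xi_0\in K_0$. Indeed, at a $\C$-point we take a
uniformizer for $\xi$, and at any other point any nonconstant $\xi$ will do.
Then $D[\zeta]=-D[\xi_0]\in K$.

If $D[\zeta]=0$, then $D$ does not increase pole orders. In any case it
increases them by at most one. So if $D[\zeta]=0$ or $e\ge2$, each $q_j$ has a
pole of order exactly $je$, which contradicts \eqref{ric}. Therefore $e=1$ and
\[
\lambda=\rho\,\frac{D[\zeta]}{\zeta}+(\text{regular}),\qquad 0\ne\rho\in K .
\]
By induction, the coefficient of $\zeta^{-j}$ in $q_j$ is
$\rho(\rho-1)\cdots(\rho-j+1)D[\zeta]^j$, and there is no higher pole. Now
\eqref{ric} forces $\rho\in\{1,\dots,n-1\}$. In particular $\rho$ is a constant.

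Since $\xi_0\in K_0$, we have $\partial_{n-1}\zeta=0$ and $D[\zeta]=\cD\zeta$.
The commutation rule $[\partial_j,\cD]=\partial_{j-1}$ gives
$\Eu(\cD\zeta/\zeta)=0$. Hence
\[
\Eu(\lambda)=\Eu(\lambda-\rho\,\cD\zeta/\zeta).
\]
The right-hand side is a polynomial in $x_n,x_{n+1},\dots$ with coefficients
regular at the point considered.

Thus the coefficients of $\Eu(\lambda)$ are regular on all of
$\overline\Gamma$, and so lie in $K$. Each is a root of a nonzero polynomial
over $\cO$. It therefore takes finitely many values in $\cO$ as the point of
$\Gamma$ varies. Its Taylor coefficients are regular functions on the
irreducible curve $\Gamma$, so they are constant. This proves the first
assertion.

\medskip\noindent
\emph{Step 4. The decomposition.}
Choose one analytic admissible solution $g_i$ for each value of $\Eu$ attained
by such solutions. If $\Eu(\lambda)=\Eu(g_i)$, then $\lambda-g_i=D[f]$ with $f$
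analytic of order at most $n-2$. Taking $F=e^f$ gives \eqref{decomp}.
Conversely, \eqref{decomp} implies $\Eu(\lambda)=\Eu(g_i)$, so $i$ is unique.
Finally, if $f$ has order at most $j\le n-2$, then
$\partial_{j+1}D[f]=\partial_jf$. So $D[f]=0$ forces $f$ to be constant, and $F$
is unique up to a constant factor.
\end{proof}

We call the admissible solutions with a given Euler expression a \emph{class}.
The theorem shows that a family of admissible solutions, depending analytically
on a parameter in a connected set, lies in one class.

The denominator has to be prescribed. For $x_n=0$ the functions
$s\,x_{n-1}/(1+s\,t\,x_{n-1})$, $s\in\C$, are $\lambda$-symmetries. No two of
them differ by a total derivative of a function of order at most $n-2$, because
their differences are not affine in $x_{n-1}$.

\subsection{Symmetries and adjoint-symmetries of lower order}

\begin{theorem}\label{bound}
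Let $0\le\ell\le n-2$. For every cofactor $g$,
\[
\dim W_\ell(g)\le N(n,\ell).
\]
The $\lambda$-symmetries $a+bx_{\ell+1}$ with $a,b$ of order at most $\ell$ form
finitely many disjoint affine spaces, each of dimension at most $N(n,\ell)-1$.
If $\ell\le n-3$, the same holds for all $\lambda$-symmetries of order at most
$\ell+1$. The corresponding statements hold for the null forms $S_{n-1}$. All
these bounds are attained by $x_n=0$.
\end{theorem}

\begin{proof}
The operator $P(D+g)-D_0^n$ lowers weight by at most $n-1$. So the component of
lowest weight of a nonzero $F\in W_\ell(g)$ is annihilated by $D_0^n$. These
components span a space of the same dimension as $W_\ell(g)$, and
Lemma~\ref{flat}(b) gives the bound.

Apply Theorem~\ref{main} with $B=1$ and $d=1$. In each class that meets the set
under consideration, choose the representative $g$ in that set. Then
$g+D[F]/F$ belongs to the set exactly when $F$ has order at most $\ell$. So the
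class meets the set in a copy of the affine space $\{F\in W_\ell(g):F(p)=1\}$.
For $x_n=0$ we have $L=\widetilde L=D_0^n$, and $g=0$ gives equality.
\end{proof}

\begin{cor}\label{linear}
Suppose that \eqref{ode} is linear. Every $\lambda$-symmetry that is polynomial
in $x_{n-1}$ equals $D[Q]/Q$ for a symmetry $Q$ of order at most $n-2$. Every
null form $S_{n-1}$ that is polynomial in $x_{n-1}$ equals $-D[R]/R-\phi_{n-1}$
for an adjoint-symmetry $R$ of order at most $n-2$.
\end{cor}

\begin{proof}
After our normalization the ODE is homogeneous, and the coefficients of $L$ and
$\widetilde L$ depend only on $t$. Hence
$\lambda(t,\varepsilon x,\dots,\varepsilon x_{n-1})$ solves \eqref{ric} for all
$\varepsilon$. This family lies in one class. At $\varepsilon=0$ it is a
function of $t$, whose Euler expression is zero. So $\Eu(\lambda)=0$ and
$\lambda=D[F]/F$ with $P[F]=0$. For $P=L$ take $Q=F$. For $P=\widetilde L$ take
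$R=MF$, where $M=\exp(-\int\phi_{n-1}\,dt)$ is a Jacobi last multiplier.
\end{proof}

\subsubsection{Other quantifiers from a class}

The functions in $W_{n-2}(g)$ behave like Darboux polynomials with a common
cofactor. They solve one linear equation of order $n$ in $D$. Any $n+1$ of them
therefore have zero Wronskian, and are linearly dependent over the field of
first integrals. If they are independent over $\C$, a minimal such relation,
normalized to have one coefficient $1$, has a nonconstant coefficient $I$. This
first integral is a ratio of Wronskians. It yields an integrating factor
$R=-\partial_{n-1}I$ and null forms $S_i=\partial_{i-1}I/\partial_{n-1}I$, as in
\cite{M16}. The nonlocal factor $\exp\int g\,dt$ is never needed.

\subsection{Contact symmetries and telescopic vector fields}

In this subsection $P=L$. We use two classical facts about a homogeneous linear
ODE of order $n\ge3$ with solution space $V$ \cite{ML}, \cite[Ch.~6]{O95}.
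\begin{itemize}
\item[(F1)] The operators $\beta(t)\partial_t+\alpha(t)$ that preserve $V$ form
a space $\mathfrak k$ of dimension $1$, $2$ or $4$. This corresponds to $n+1$,
$n+2$ or $n+4$ point symmetries.
\item[(F2)] If $\dim\mathfrak k=4$, the Laguerre--Forsyth form of the equation
is trivial. That is, $V=\{\mu(t)X(\tau(t)):\deg X<n\}$ with $\mu\tau'\ne0$.
\end{itemize}
The functions $\mu,\tau$ are obtained by solving ODEs built from the
coefficients. So they can be chosen to depend analytically on parameters.

\begin{theorem}\label{gap}
Let $n\ge4$, and let $g=a+bx_2$ with $a,b$ of order at most one. If
$\dim W_1(g)\ge n+2$, then $\Eu(g)=0$. Consequently a class of telescopic
$\lambda$-symmetries of dimension greater than $n$ consists of the functions
$D[Q]/Q$, where $Q$ runs over the contact symmetries with $Q(p)\neq0$. For
every $n\ge4$ there is an ODE with a class of dimension $n$ that contains no
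such function.
\end{theorem}

\begin{proof}
Put $h=a_{x_1}-b_t-x_1b_x$. Then $E=\Eu(g)=g_x-\cD h$ has order at most two.
Under a variation $e$ of $x$, the variation of $g$ is $Ee+(he+be')'$. Suppose
that $E\not\equiv0$. Moving $p$ slightly, we may assume $E(p)\ne0$.

Let $x(t;y)$ be the solution with initial data $y$ at $t=0$, for $y$ near $0$.
Let $V_y$ be the solution space of its variational equation. It has the basis
$e_i=\partial x/\partial y_i$, which identifies it with the tangent space at
$y$. We write $\partial_e$ for the derivative in $y$ along $e\in V_y$, at fixed
$t$. If $Q_1(t;y)$ and $Q_2(t;y)$ take values in $V_y$ for all $y$, then
$\partial e_i/\partial y_j=\partial e_j/\partial y_i$ gives
\begin{equation}\label{bracket}
\partial_{Q_1}Q_2-\partial_{Q_2}Q_1\in V_y .
\end{equation}

Put $u=\exp\int_0^tg\,dt$ along $x(t;y)$. For $F\in W_1(g)$ the function $Q=uF$
lies in $V_y$, and
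\begin{equation}\label{var}
\partial_eQ\equiv Q\int_0^tEe\,dt+\alpha e+\beta e'\pmod{V_y},
\qquad \alpha=u(F_x+hF),\quad\beta=u(F_{x_1}+bF).
\end{equation}

Let $H_y\subset W_1(g)$ consist of the $F$ that vanish along $x(t;y)$. Then
$\dim H_y\ge2$. For $F\in H_y$, the map $e\mapsto\partial_eQ$ sends $V_y$ to
itself and equals $T_F=\beta\partial_t+\alpha$. Thus $T_F$ lies in the space
$\mathfrak k_y$ of (F1).

The map $F\mapsto T_F$ is injective on $H_y$. Indeed, translate $x(t;y)$ to
zero. If $T_F=0$, all terms of $F$ have degree at least two in $x,x_1$. If
$F\ne0$, its component of lowest weight is annihilated by $D_0^n$. For $n\ge4$
this contradicts Lemma~\ref{flat}(b) with $\ell=1$.

\medskip\noindent
\emph{Case 1. For some $y$ there is $F_1\in H_y$ with $T_{F_1}=1$.}
Choose $F_2\in H_y$ such that $T=T_{F_2}=\beta\partial_t+\alpha$ is not a
constant. Then $\beta\not\equiv0$, because a multiplication operator preserving
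$V_y$ has an eigenvector and is therefore constant. By \eqref{bracket} and
\eqref{var}, for all $z$ near $y$,
\begin{equation}\label{G}
Q_2\int_0^tEQ_1\,dt-Q_1\int_0^tEQ_2\,dt+u^2\Lambda\in V_z,
\end{equation}
where $Q_i=uF_i$ and
\[
\Lambda=(F_{2,x}+hF_2)F_1+(F_{2,x_1}+bF_2)\,(D+g)[F_1]-(1\leftrightarrow2).
\]
The coefficient of $x_2$ in $(D+g)[F_i]$ is $F_{i,x_1}+bF_i$. So $x_2$ cancels,
and $\Lambda$ has order at most one.

Along $x(t;y)$ the function $u^2\Lambda$ vanishes, and its first variation is
$[T_{F_2},T_{F_1}]e=0$. Hence \eqref{G} vanishes to second order at $z=y$, and
its quadratic term lies in $V_y$. Thus, for all $e\in V_y$,
\[
(Te)\int Ee\,dt-e\int E\,(Te)\,dt+(\text{a quadratic form in }e,e')\in V_y .
\]
The constants of integration do not matter here. We polarize and integrate by
parts. For suitable analytic functions $E_1,c_0,c_1,c_2$ of $t$, and all
$e,f\in V_y$, we obtain
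\begin{multline}\label{bilinear}
(Te)\int Ef\,dt+(Tf)\int Ee\,dt+e\int E_1f\,dt+f\int E_1e\,dt\\
+c_0\,ef+c_1(e'f+ef')+c_2\,e'f'\in V_y .
\end{multline}

Move the origin of $t$ to a point where $\kappa=\beta E\ne0$, and integrate from
there. For $1\le i,j\le n-1$ take $e=t^i+O(t^n)$ and $f=t^j+O(t^n)$ in $V_y$.
Put
\[
w=\min\{0,\ \operatorname{ord}c_1-1,\ \operatorname{ord}c_2-2\}\in\{-2,-1,0\}.
\]
Then \eqref{bilinear} is $O(t^{i+j+w})$. An element of $V_y$ that vanishes to
order $n$ is zero. So the coefficient of $t^{i+j+w}$ vanishes whenever
$i+j+w\ge n$. There are three possibilities.
\begin{itemize}
\item If $w=-2$, the coefficient is $c_2(0)\,ij\ne0$. Taking $i=j=n-1$ gives a
contradiction.
\item If $w=-1$, it is $\gamma_1(i+j)+\gamma_2ij$ with
$(\gamma_1,\gamma_2)\ne(0,0)$. The pairs $(n-1,n-1)$ and $(n-1,n-2)$ give two
linear conditions with determinant $-(n-1)^2\neq0$, a contradiction.
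\item If $w=0$, it is
$\kappa\big(\frac i{j+1}+\frac j{i+1}\big)+\gamma_0+\gamma_1(i+j)+\gamma_2ij$.
Taking $j=n-1$, we find that $1/(i+1)$ agrees with an affine function of $i$ at
$i=1,2,3$, which is false.
\end{itemize}

\noindent
\emph{Case 2. The identity is not of the form $T_F$, $F\in H_y$, for any $y$.}
Then $\dim\mathfrak k_y\ge3$ for all $y$. By (F1), $\dim\mathfrak k_y=4$ and
$\dim H_y\le3$. The image of $W_1(g)$ in $V_0$ therefore has dimension at least
$n-1\ge3$. Choose $F$ such that $Q(t;0)$ is nonzero and vanishes at $t=0$ to
order $i\ge2$.

By (F2), each $e_j$ has the form $\mu_y(t)X_{j,y}(\tau_y(t))$, analytically in
$y$. Differentiating along $Q$ at $y=0$ gives
$\partial_Qe_j\equiv\xi e_j'+\eta e_j\pmod{V_0}$, with functions $\xi(t)$ and
$\eta(t)$ independent of $j$. By \eqref{bracket} and \eqref{var}, an operator
\[
e\longmapsto Q\int_0^tEe\,dt+\widetilde\alpha e+\widetilde\beta e'
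\]
preserves $V_0$.

Pass to the variables $\tau=\tau_0(t)$, normalized to vanish at $t=0$, and
$e/\mu_0$. The operator keeps its form, and $V_0$ becomes the space of
polynomials of degree less than $n$. The coefficient of $\tau^{i+j+1}$ in the
image of $\tau^j$ is
\[
\frac{\kappa}{j+1}+\gamma_0+\gamma_1j,
\]
where $\kappa\ne0$, $\gamma_0$ and $\gamma_1$ do not depend on $j$. It must
vanish for $j=n-3,n-2,n-1$, which is impossible.

\medskip
Hence $\Eu(g)=0$, and $g=D[f]$ with $f$ of order at most one. Then $e^fW_1(g)$
is exactly the space of contact symmetries. A class of dimension greater than
$n$ has $\dim W_1(g)\geq n+2$, so the second assertion follows.

For the last assertion, take the Riccati chain $(D+x)^n[x]=0$. Its solutions are
$x=U'/U$, where $U$ is a polynomial of degree at most $n$. Replacing $U$ by
$U+\varepsilon X$, with $\deg X\le n$, gives the variation $(X'-xX)/U$. Since
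$(1/U)'=-x/U$, we obtain
\begin{equation}\label{chain}
\{X'(t)-xX(t):\deg X\le n\}\subset W_0(-x)\subset W_1(-x).
\end{equation}
The space on the left has dimension $n+1$, and $\Eu(-x)=-1\ne0$. By the first
assertion it is all of $W_1(-x)$. The corresponding class has dimension $n$. It
contains no function $D[Q]/Q$ with $Q$ a contact symmetry, since these have zero
Euler expression.
\end{proof}

\begin{cor}
For $n\ge4$, a connected analytic family of telescopic $\lambda$-symmetries has
at most $n+3$ essential parameters. If it has $n+3$, then \eqref{ode} is contact
equivalent to $x_n=0$.
\end{cor}

\begin{proof}
The family lies in one class, and $N(n,1)=n+4$. In the case of equality,
Theorem~\ref{gap} gives $n+4$ independent contact symmetries. By Lie's theorem
this characterizes the trivial equation \cite[Ch.~6]{O95}.
\end{proof}

\section{Examples}

We return to three of the equations studied in \cite{M16}.

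\subsection{Second-order ODE}

The modified Emden equation $x_2+3xx_1+x^3=0$ is the Riccati chain with $n=2$.
The inclusion \eqref{chain} and the bound $N(2,0)=3$ give
\[
W_0(-x)=\langle x,\ 1-tx,\ 2t-t^2x\rangle .
\]
For $n=2$ one has $S_1=-\lambda$. The choices $F=x$ and $F=2t-t^2x$ in
$S_1=x-D[F]/F$ give
\[
S_1=x-\frac{x_1}{x},\qquad S_1=\frac{2-t^2x_1-4tx+t^2x^2}{t(tx-2)}.
\]
These are the two null forms used in \cite{M16}. They belong to a single class,
which has the largest possible dimension.

\subsection{Fourth-order ODE}

Consider $x_4=\frac43x_3^2/x_2$ near a point with $x_2\neq0$. Six particular
$\lambda$-symmetries are listed in \cite{M16}. We show that \emph{every}
$\lambda$-symmetry polynomial in $x_3$, of any degree, comes from a symmetry of
order at most two.

The equation is invariant under the maps
$\Phi(t,x)=(\alpha t+\beta,\ \gamma x+\delta t+\varepsilon)$. For $\Phi$ near
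the identity, $\alpha\,\lambda\circ\Phi$ is a $\lambda$-symmetry of the same
degree, with Euler expression $\alpha\gamma\,\Eu(\lambda)\circ\Phi$. By
Theorem~\ref{main},
\[
\alpha\gamma\,\Eu(\lambda)\circ\Phi=\Eu(\lambda).
\]
Now $\Eu(\lambda)$ is a polynomial in $x_3,\dots,x_6$. Varying
$\beta,\delta,\varepsilon$ shows that its coefficients depend only on $x_2$.
Varying $\alpha,\gamma$ shows that it is a sum of monomials
$\prod_{j\ge2}x_j^{k_j}$ with $\sum k_j=-1$ and $\sum jk_j=1$. Thus
\[
\Eu(\lambda)=c_1\frac{x_5}{x_2^2}+c_2\frac{x_3x_4}{x_2^3}+c_3\frac{x_3^3}{x_2^4}.
\]
The linearization of an Euler expression is self-adjoint \cite{O93}. It cannot
have order five, so $c_1=0$. Self-adjointness then requires
$\partial_3\Eu(\lambda)=2\cD\,\partial_4\Eu(\lambda)$, which gives $c_2=c_3=0$.

Hence $\lambda=D[Q]/Q$ with $Q$ a symmetry of order at most two. In particular,
all telescopic vector fields of this equation come from contact symmetries. We
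did not need to solve the determining equation.

\subsection{$n^{th}$-order ODE}

For $x_n=0$, Corollary~\ref{linear} and Lemma~\ref{flat}(b) determine all
$\lambda$-symmetries and null forms polynomial in $x_{n-1}$. They form one
class, of dimension $N(n,n-2)-1=\binom{2n-1}{n}-1$. For $n\ge4$ the telescopic
$\lambda$-symmetries are exactly the functions $D[Q]/Q$ with $Q(p)\ne0$ and
\[
Q\in\big\langle 1,\ t,\ \dots,\ t^{n-1},\ x,\ x_1,\ tx_1,\ t^2x_1-(n-1)tx\big\rangle .
\]
So linear combinations of the $n+4$ generators in Table~1 of \cite{M16} account
for all telescopic vector fields of this equation.

\section{Conclusion}

The substitutions of \cite{M16} linearize the equations for
$\lambda$-symmetries and null forms by means of functions of all the variables.
We have shown that, once the dependence on the highest derivative is restricted,
functions of order at most $n-2$ suffice, together with finitely many
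cofactors. The cofactors are distinguished by their Euler expressions. The zero
Euler expression corresponds to the $\lambda$-symmetries that come from
symmetries of order at most $n-2$. Each class has a sharply bounded dimension.
For $n\ge4$, only contact symmetries can produce a class of telescopic vector
fields of dimension greater than $n$.

Three questions remain open. Our proof gives no explicit bound for the number
of classes. It does not treat denominators that are themselves unknown, for
which the conclusion must be modified. Finally, the threshold of
Theorem~\ref{gap} has not been determined for $n=3$.

\end{document}
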